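\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\spn}{\mathrm{span}}
\title{Boundary Sources of Rindler Type in an Arbitrary Spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Culetu found in the Doran--Lobo--Crawford spacetime a boundary, generated by light rays, whose Brown--York stress tensor is a constant tension with the Rindler energy density $\sigma=a/4\pi G_4$. We determine all four-dimensional spacetimes in which four such boundaries, pairwise non-tangent and with $\sigma\neq0$, pass through each point. No symmetry and no field equations are assumed. On an open dense set the metric has one of three explicit local forms: two generalizations of the C-metric and a conformal pp-wave. Each has a Killing vector and a two-parameter family of boundaries, on which $4\pi G_4\sigma$ is the ratio of two constants of motion of the light rays. Three boundaries are not enough.

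If $\sigma$ may vary along the boundaries, the metric is conformal to a product of two surfaces or to a separable pp-wave. We also compute the outer stress tensor, correct its value in the original example, and show that a constant outer pressure singles out string clouds.
\end{abstract}

\section{Introduction}

General Relativity assigns no local energy density to the gravitational field, but it does assign a stress tensor to the timelike boundary of a region \cite{BY}. Khoury and Parikh \cite{KP} proposed to count this tensor as matter which, in the spirit of Mach, helps to fix the geometry. How much does a boundary source of a given kind tell us about the spacetime around it?

Culetu \cite{HC} studied the Doran--Lobo--Crawford (DLC) metric \cite{DLC}
\begin{equation}
ds^2=-dt^2+dz^2+t^2d\Omega^2 .\label{DLC}
\end{equation}
Light rays with momentum $p_z$ and angular momentum $L$ generate the hypersurface $z=\sqrt{t^2+b^2}$, where $b=L/p_z$. He showed that its inner stress tensor is a constant tension, with the energy density of a Rindler horizon,
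\begin{equation}
\sigma=\frac{a}{4\pi G_4},\qquad a=\frac{p_z}{L}.\label{law0}
\end{equation}

Hypersurfaces of this kind are also known as photon surfaces \cite{CVE,VP}. Cederbaum and Galloway \cite{CG} characterized them in a class of static spherical metrics, where the symmetric ones have constant mean curvature; see also Wolff \cite{MW}. Koga \cite{YK} identified them with pure tension shells in vacuum. Gibbons and Warnick \cite{GW} found examples in the C-metric and noted that it is conformal to a product. Koga, Igata and Nakashi \cite{KIN} gave further examples and suggested that a conformal Killing tensor lies behind their existence. Totally geodesic hypersurfaces of Siklos waves were classified in \cite{CPV}. These works start from a given form of the metric or from field equations.

We go in the opposite direction and derive the metric from the boundary sources, with no restriction on the bulk matter. Section 2 finds the spacetimes in which four boundaries obeying $\sigma=a/4\pi G_4$ pass through each point. Section 3 finds those in which $\sigma$ is also a nonzero constant on each boundary. There we extend (\ref{law0}) to all of them, show that the number four is optimal, and compute the outer stress tensor.

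Some of the tools are borrowed. The use of reflections to analyse the Weyl tensor is developed in \cite{HOW}, and Weyl connections preserving a splitting are studied in \cite{BM}. Metrics conformal to a product were characterized through their curvature by Ferrando and S\'aez \cite{FS1}. Once such a product is given, our way of obtaining a Killing vector is that of the generalized Birkhoff theorems \cite{CB,FS2}. Here the product structure, and its null alternative, are conclusions.

\section{The spacetimes with Rindler boundaries}

Let $(M,g)$ be a smooth four-dimensional spacetime of signature $(-+++)$, with $c=1$. All constructions are local. We put $(X\wedge Y)Z=g(Y,Z)X-g(X,Z)Y$ and write the curvature as
\begin{equation}
R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}=W(X,Y)+X\wedge PY+PX\wedge Y,
\end{equation}
where $W$ is the Weyl tensor and $P=\frac12(\Ric-\frac16Rg)$.

Let $S$ be a connected timelike hypersurface with unit normal $n$, induced metric $h$ and extrinsic curvature $K(X,Y)=-g(\nabla_Xn,Y)$. In the conventions of \cite{HC}, its inner stress tensor is given by $8\pi G_4T^{in}=(\tr K)h-K$. An observer following a geodesic of $S$ with velocity $U$ has acceleration $an$, with $a=K(U,U)$, and measures an energy density $\sigma$ given by $8\pi G_4\sigma=-\tr K-K(U,U)$. Thus $\sigma=a/4\pi G_4$ holds for all these observers exactly when $K(U,U)=-\frac13\tr K$ for all $U$, that is, when
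\begin{equation}
\nabla_Xn=aX\quad(X\in TS).\label{umb}
\end{equation}
In that case $T^{in}=-\sigma h$, and we call $S$ a \emph{Rindler boundary}. Condition (\ref{umb}) says that $S$ is totally umbilic, which is equivalent to saying that every light ray tangent to $S$ remains in $S$ \cite{CVE,VP}. It is conformally invariant: for $g=\omega^{-2}\hat g$ we have $n=\omega\hat n$ and
\begin{equation}
a=\omega\hat a-\hat n(\omega).\label{conf}
\end{equation}

Differentiating (\ref{umb}) gives $R(X,Y)n=X(a)Y-Y(a)X$ for $X,Y\in TS$. The trace and the trace-free part are
\begin{equation}
X(a)=-\tfrac12\Ric(X,n),\qquad W(X,Y)n=0.\label{cod}
\end{equation}
So $\sigma$ is constant on $S$ exactly when $n$ is everywhere a Ricci eigenvector. Also, the reflection $s_n$ in the tangent hyperplane always preserves $W$, since the components of $W$ that contain $n$ an odd number of times vanish.

Two kinds of metric have many Rindler boundaries. The first is the product of two surfaces $(\Sigma_i,g_i)$, one Lorentzian and one Riemannian, in either order:
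\begin{equation}
\hat g=g_1+g_2,\qquad \Pi_i=T\Sigma_i .\label{prod}
\end{equation}
The second is the separable pp-wave
\begin{equation}
\begin{gathered}
\hat g=-2\,du\,dv+dx^2+dy^2+\big(H_1(u,x)+H_2(u,y)\big)du^2,\\
\Pi_1=\spn(\partial_v,\partial_x),\qquad \Pi_2=\spn(\partial_v,\partial_y).
\end{gathered}\label{pp}
\end{equation}
In both cases the planes $\Pi_1$ and $\Pi_2=\Pi_1^\perp$ are parallel.

Each unit spacelike vector in $\Pi_1$ is normal to a totally geodesic hypersurface of $\hat g$. In (\ref{prod}) this is $\gamma\times\Sigma_2$, with $\gamma$ a geodesic of $g_1$. In (\ref{pp}) it is
\begin{equation}
x=x_0(u),\qquad x_0''=\tfrac12\partial_xH_1(u,x_0),\qquad \hat n=\partial_x+x_0'\partial_v ,
\end{equation}
as one checks from $\hat\nabla\partial_v=0$ and $\hat\nabla\partial_x=-\frac12\partial_xH_1\,du\otimes\partial_v$. We denote this two-parameter family by $\mathcal F_1$, and its counterpart for $\Pi_2$ by $\mathcal F_2$. Their members are Rindler boundaries of every metric conformal to $\hat g$. Every null vector is orthogonal to some spacelike vector of $\Pi_1\cup\Pi_2$, and is therefore tangent to one of them.

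Any Rindler boundary whose normal lies everywhere in $\Pi_i$ belongs to $\mathcal F_i$. Indeed, $\hat aX=\hat\nabla_X\hat n$ lies in the plane $\Pi_i$ for all $X$ in a three-dimensional space. Hence $\hat a=0$, and a totally geodesic hypersurface is fixed by one tangent space.

We now turn to the converse. Suppose that the set $\mathcal Z$ of points lying on four pairwise non-tangent Rindler boundaries is dense. We seek a conclusion on an open dense set, so it suffices to reach it on some open part of an arbitrary open set $\mathcal U$, and we shrink $\mathcal U$ freely. In particular we take the Petrov type and the Segre type of the Ricci tensor to be constant, so that their eigenvalues and eigenspaces are smooth \cite{GH}. If $W=0$, then $g$ is conformal to the flat metric, which has the form (\ref{prod}). Let therefore $W\neq0$.

Four spacelike directions cannot be mutually orthogonal. At a point of $\mathcal Z$, two of the normals, $n$ and $n'$, are thus neither parallel nor orthogonal. The Lorentz transformation $s_ns_{n'}$ preserves $W$. It is a rotation through an angle strictly between $0$ and $\pi$, a nontrivial boost, or a nontrivial null rotation, according as $\spn(n,n')$ is spacelike, timelike or null.

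In the first two cases it multiplies the Newman--Penrose components $\Psi_j$ in an adapted tetrad by $e^{(2-j)\vartheta}$, with $e^{2\vartheta}\neq1$ \cite{ES}. Only $\Psi_2$ survives, and it is real because $s_n$ conjugates it. In the third case the transformation is $\Psi_j\mapsto\sum_{i\le j}\binom ji\vartheta^{j-i}\Psi_i$ with $\vartheta\ne0$, and only $\Psi_4$ survives.

By density, one of two alternatives holds throughout $\mathcal U$. Either $W$ is of type D with real $\Psi_2$, and we let $\Pi_1,\Pi_2$ be its principal planes. Or $W$ is of type N, so that
\begin{equation}
W\propto(k\wedge e_1)\otimes(k\wedge e_1)-(k\wedge e_2)\otimes(k\wedge e_2),\label{typeN}
\end{equation}
with $k$ null and $e_1,e_2\perp k$ orthonormal, and we let $\Pi_i=\spn(k,e_i)$.

In both cases every Rindler normal $n$ lies in $\Pi_1\cup\Pi_2$. In type D, $s_n$ must preserve the timelike principal plane, so $n$ is in it or orthogonal to it. In type N, $s_n$ preserves the direction of $k$, so $n\perp k$. It then preserves the quadratic form $e_1\otimes e_1-e_2\otimes e_2$ on $k^\perp/k$, so $n\equiv\pm e_1$ or $\pm e_2$ modulo $k$. Since $\Pi_1\cap\Pi_2$ contains no spacelike vector, the normal stays in the same plane along $S$.

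The rest of the argument uses only the following facts, and we shall need it again for $W=0$.
\begin{itemize}
\item[(a)] $\Pi_1$ and $\Pi_2=\Pi_1^\perp$ are smooth plane fields of constant causal character.
\item[(b)] Either $W=0$, or the planes are related to $W$ as above.
\item[(c)] Each point of a dense set lies on four pairwise non-tangent Rindler boundaries whose normals belong everywhere to $\Pi_1\cup\Pi_2$.
\end{itemize}
When the planes are null, $k$ denotes a vector spanning their intersection.

We first find a connection that makes the planes parallel. For a one-form $\Upsilon$, consider the torsion-free connection
\begin{equation}
D_XZ=\nabla_XZ+\Upsilon(X)Z+\Upsilon(Z)X-g(X,Z)\Upsilon^\sharp ,
\end{equation}
which preserves the conformal class. For $n\in\Pi_1$ and $Y\in\Pi_2$, let $\tau^\Upsilon(n,Y)$ be the one-form $X\mapsto g(D_Xn,Y)$. It is tensorial in $n$ and $Y$, and
\begin{equation}
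\tau^\Upsilon(n,Y)=\tau^0(n,Y)+\Upsilon(n)Y^\flat-\Upsilon(Y)n^\flat .\label{tau}
\end{equation}
Both planes are $D$-parallel if and only if $\tau^\Upsilon=0$.

Fix a point as in (c). By (\ref{umb}), boundaries with normals $n_i\in\Pi_1$ and $m_j\in\Pi_2$ impose the relations
\begin{equation}
\tau^\Upsilon(n_i,Y)=a_iY^\flat+\beta_i(Y)n_i^\flat,\qquad
\tau^\Upsilon(n,m_j)=-a'_jn^\flat+\gamma_j(n)m_j^\flat ,\label{rel}
\end{equation}
where the numbers $a_i,a_j'$ and the linear forms $\beta_i,\gamma_j$ depend on $\Upsilon$. After relabelling the planes, the four normals include either $n_1,n_2,n_3$ or $n_1,n_2,m_1,m_2$. Using (\ref{tau}), choose $\Upsilon$ so that $a_1=a_2=0$.

In the first case $n_3=c_1n_1+c_2n_2$ with $c_1c_2\ne0$, and
\begin{equation}
c_1\beta_1(Y)n_1+c_2\beta_2(Y)n_2=a_3Y+\beta_3(Y)n_3 .
\end{equation}
Taking $Y\notin\Pi_1$ shows that $a_3=0$, and then $\beta_1=\beta_2$. In the second case, comparing the two expressions for $\tau^\Upsilon(n_i,m_j)$ gives $\beta_i(m_j)=-a_j'$, and again $\beta_1=\beta_2$.

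Hence $\tau^\Upsilon(n,Y)=\beta(Y)n^\flat$ for a single form $\beta$ on $\Pi_2$. For null planes $\tau^\Upsilon(k,k)=0$, so $\beta(k)=0$. We can therefore add to $\Upsilon$ a form that vanishes on $\Pi_1$ and equals $\beta$ on $\Pi_2$, which makes $\tau^\Upsilon=0$.

The equation $\tau^\Upsilon=0$ is a linear algebraic system for $\Upsilon$ of constant rank. Its solution is unique, except that a multiple of $k^\flat$ may be added for null planes. Being solvable on a dense set, it is solvable everywhere and has a smooth solution.

Next we show that $\Upsilon$ can be taken exact. The curvature of $D$ is
\begin{equation}
\begin{gathered}
R^D(X,X')=W(X,X')+X\wedge\tilde PX'+\tilde PX\wedge X'+d\Upsilon(X,X')\,\mathrm{Id},\\
\tilde P(X,Z)=P(X,Z)-(\nabla_X\Upsilon)(Z)+\Upsilon(X)\Upsilon(Z)-\tfrac12|\Upsilon|^2g(X,Z),
\end{gathered}\label{RD}
\end{equation}
where $g(\tilde PX,Z)=\tilde P(X,Z)$. By (b), $g(W(\cdot,\cdot)n,Y)=\psi\,n^\flat\wedge Y^\flat$ for a function $\psi$, which vanishes for null planes. Put $\tilde P_Z=\tilde P(\cdot,Z)$. Since $R^D$ preserves $\Pi_1$, we obtain
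\begin{equation}
n^\flat\wedge\tilde P_Y-Y^\flat\wedge\tilde P_n=\psi\,n^\flat\wedge Y^\flat\qquad(n\in\Pi_1,\ Y\in\Pi_2).\label{int}
\end{equation}

Take $n\notin\Pi_2$, wedge (\ref{int}) with $n^\flat$, and let $Y$ run through a basis of $\Pi_2$. This shows that $\tilde P_n$ is proportional to $n^\flat$. By linearity, and by symmetry between the planes,
\begin{equation}
\tilde P_n=\mu_1n^\flat\ \text{ on }\Pi_1,\qquad \tilde P_Y=\mu_2Y^\flat\ \text{ on }\Pi_2,\qquad \mu_1+\mu_2=\psi .\label{mu}
\end{equation}

If the planes are not null, (\ref{mu}) makes $\tilde P$ symmetric, so $d\Upsilon=0$. Writing $\Upsilon=d\ln\omega$, we see that $D$ is the Levi-Civita connection of $\hat g=\omega^2g$. A metric with a parallel nondegenerate plane field is locally a product \cite{Wu}, so $\hat g$ has the form (\ref{prod}).

If the planes are null, they both contain $k$, so $\mu_1=\mu_2$. Since $\psi=0$, both vanish. Thus $\tilde P_Z=0$ for $Z\in k^\perp=\Pi_1+\Pi_2$, and $d\Upsilon$ vanishes on $k^\perp\times k^\perp$. The distribution $k^\perp$ is $D$-parallel, hence integrable, and $\Upsilon$ is closed on each leaf. So $\Upsilon$ agrees on $k^\perp$ with $d\ln\omega$ for some function $\omega$, and the freedom to add multiples of $k^\flat$ lets us take $\Upsilon=d\ln\omega$.

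For this choice $\tilde P$ is the tensor $P$ of $\hat g=\omega^2g$. It is symmetric and vanishes on $k^\perp$, so it is proportional to $k^\flat\otimes k^\flat$. Then (\ref{RD}) gives $\hat R(X,X')k=0$, and $k$ can be rescaled to be parallel. A metric with a parallel null vector $k$ and Ricci tensor proportional to $k^\flat\otimes k^\flat$ has the local form $-2\,du\,dv+dx^2+dy^2+H(u,x,y)du^2$, with $k=\partial_v$ \cite[Sec.~24.5]{ES}.

Modulo $k$, the fields $\partial_x,\partial_y$ are parallel, so a constant rotation brings $\Pi_1$ to $\spn(\partial_v,\partial_x)$. The Weyl tensor is given by the trace-free part of the Hessian of $H$ in $(x,y)$. By (b) this is diagonal, so $\partial_x\partial_yH=0$ and $\hat g$ has the form (\ref{pp}).

Finally, finitely many hyperplanes cannot cover a null cone, which shows that (ii) implies (i) in the statement below. We have proved the following.

\begin{theorem}
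For a smooth four-dimensional spacetime the following are equivalent.
\begin{itemize}
\item[(i)] Each point of a dense set lies on four pairwise non-tangent Rindler boundaries.
\item[(ii)] On an open dense set, every null direction is tangent to a Rindler boundary.
\item[(iii)] On an open dense set, the metric is locally conformal to (\ref{prod}) or (\ref{pp}).
\end{itemize}
Where $W\neq0$, the only Rindler boundaries of these metrics are the members of $\mathcal F_1$ and $\mathcal F_2$.
\end{theorem}

For example, (\ref{DLC}) is conformal, with $\omega=1/t$, to the product of a two-dimensional de Sitter space and a sphere, and it has $W\neq0$. Its only Rindler boundaries are therefore the hyperbolae $(z-z_0)^2-t^2=b^2$, the hypersurfaces $z=z_0$, and the products of the $(t,z)$ half-plane with a great circle.

\section{The stress tensor of the boundary sources}

Suppose now that $\sigma$ is a nonzero constant on each of the four boundaries, as it is in (\ref{law0}). We first show that, after shrinking $\mathcal U$, we have $g=\omega^{-2}\hat g$ with $\hat g$ of the form (\ref{prod}) or (\ref{pp}), and that
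\begin{equation}
\Pi_1\text{ lies in an eigenspace of }\Ric,\qquad d\omega|_{\Pi_1}\neq0 .\label{eig}
\end{equation}
By (\ref{cod}) the four normals at a point of $\mathcal Z$ are Ricci eigenvectors. Two of them are not orthogonal, and so they have the same eigenvalue.

If $W\ne0$, these two normals span one of the planes of Section 2. After shrinking and relabelling, this plane is $\Pi_1$ on a dense set, and the first part of (\ref{eig}) follows by continuity. The second part follows from (\ref{conf}), since $a=-\hat n(\omega)$ on $\mathcal F_1$.

If $W=0$, the planes have to be found in another way. We may assume that, on a dense set, the two normals lie in the same smooth Ricci eigenspace $E$. When $\dim E=2$, put $\Pi_1=E$. Every Ricci eigenvector lies in $E$ or $E^\perp$, so (a)--(c) hold after shrinking, and we obtain $\hat g$ and (\ref{eig}) as before.

When $\dim E\geq3$, write $g=\omega_0^{-2}\eta$ with $\eta$ flat. The trace-free Ricci tensor is proportional to the trace-free Hessian of $\omega_0$, so
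\begin{equation}
\partial\partial\omega_0=\mu_0\eta\pm\zeta\otimes\zeta,\qquad E=\ker\zeta,
\end{equation}
where the one-form $\zeta$ vanishes everywhere or nowhere. If $\zeta=0$, the symmetry of third derivatives gives $d\mu_0=0$. Otherwise it gives $d\mu_0\wedge X^\flat\wedge\zeta=0$ for all $X\in E$, so $d\mu_0$ is a multiple of $\zeta$.

Consider the polynomials $Q(x)=\frac12\alpha x^2+\beta\cdot x+\gamma$ on Minkowski space, with the scalar product
\begin{equation}
\langle Q,\bar Q\rangle=\partial Q\cdot\partial\bar Q-\alpha\bar Q-\bar\alpha Q,
\end{equation}
which does not depend on $x$. By (\ref{umb}) and (\ref{cod}), the Rindler boundaries of $\eta$, and hence of $g$, are the pieces of the quadrics $Q=0$ with $\langle Q,Q\rangle=1$. To each point $x$ attach the polynomial
\begin{equation}
I_x(y)=\omega_0(x)+\partial\omega_0(x)\cdot(y-x)+\tfrac12\mu_0(x)(y-x)^2 .
\end{equation}
On $Q=0$, equation (\ref{conf}) reads $a=-\langle Q,I_x\rangle$. The derivative of $I$ along $X$ is $\pm\zeta(X)\zeta(y-x)+\frac12X(\mu_0)(y-x)^2$, which vanishes exactly for $X\in E$. So either $I$ is constant, or $I=I(s)$ for a function $s$ with $\ker ds=E$.

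If $I$ is constant, let $\mathcal V$ be the space of all the polynomials $Q$. Otherwise shrink the range of $s$ until the span of $I'(s)$ is the same on every subinterval, and let $\mathcal V$ be its orthogonal complement. Every unit $Q\in\mathcal V$ gives a boundary of constant $\sigma$. Conversely, if a boundary of constant $\sigma$ has its normal in $E$ at a point, then its $Q$ belongs to $\mathcal V$, because $s$ is not constant on it there.

Choose a nonzero $Q_3\in\mathcal V$ and a point of our dense set at which $Q_3\ne0$. Let $Q_1,Q_2\in\mathcal V$ describe the two non-orthogonal boundaries through that point. Nearby,
\begin{equation}
\Pi_1(x)=\{\partial Q(x):\ Q\in\spn(Q_1,Q_2,Q_3),\ Q(x)=0\}
\end{equation}
is a smooth plane field containing spacelike vectors. Each of these is normal to a boundary of constant $\sigma$ whose normal stays in $\Pi_1$, and $\sigma\neq0$ for those close to $Q_1$. After shrinking, (a)--(c) hold. This gives $\hat g$ and (\ref{eig}) in the last case as well.

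Let us now solve (\ref{eig}). We have $\Ric=\widehat{\Ric}+2\omega^{-1}\hat\nabla d\omega$ up to a multiple of $\hat g$, and $\Pi_1$ lies in an eigenspace of $\widehat{\Ric}$. The first part of (\ref{eig}) is therefore equivalent to
\begin{equation}
\hat\nabla_X\hat\nabla\omega=\mu X\qquad(X\in\Pi_1)\label{hess}
\end{equation}
for some function $\mu$. By (\ref{cod}) it makes $\sigma$ constant on every member of $\mathcal F_1$.

Let $J$ be the parallel skew operator with image $\Pi_1$ and kernel $\Pi_2$, given by the area form of $g_1$ in (\ref{prod}) and by $\partial_v\wedge\partial_x$ in (\ref{pp}). Put
\begin{equation}
\xi=J\hat\nabla\omega .
\end{equation}
If $\mathcal H$ denotes the Hessian operator of $\omega$, then (\ref{hess}) says $\mathcal HJ=\mu J$. The adjoint of this relation is $J\mathcal H=\mu J$, so $\hat\nabla\xi=\mu J$ is skew. Also $\xi(\omega)=0$. Thus $\xi$ is a Killing vector of both $\hat g$ and $g$, and it has no zeros by (\ref{eig}).

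In the product case, the mixed components of (\ref{hess}) give $\omega=q+\chi$, with $q$ a function on $\Sigma_1$, $dq\ne0$, and $\chi$ a function on $\Sigma_2$. If $g_1$ is Lorentzian, take a null foliation of $\Sigma_1$ transverse to $\xi$ and label its leaves by $w$, with $\xi(w)=1$. Then $\xi=\partial_w$ and $g_1=-F(q)dw^2+2C(q)\,dw\,dq$. The relation $\xi=J\hat\nabla q$ forces $C=\pm1$, and we choose signs so that $C=1$:
\begin{equation}
g=\frac{-F(q)\,dw^2+2\,dw\,dq+g_2}{(q+\chi)^2},\qquad g_2\text{ Riemannian}.\label{A}
\end{equation}
If $g_1$ is Riemannian, we use the curves orthogonal to $\xi$ instead. Since $|\xi|=|dq|$ with respect to $g_1$,
\begin{equation}
g=\frac{F(q)\,dw^2+dq^2/F(q)+g_2}{(q+\chi)^2},\qquad F>0,\quad g_2\text{ Lorentzian}.\label{B}
\end{equation}
In both, $F$, $g_2$ and $\chi$ are otherwise arbitrary, and (\ref{hess}) holds with $\mu=F'/2$.

For the pp-wave, (\ref{hess}) is the system
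\begin{equation}
\omega_{vv}=\omega_{vx}=\omega_{vy}=\omega_{xy}=0,\qquad \omega_{xx}=-\omega_{uv},\qquad \omega_{ux}+\tfrac12\omega_v\partial_xH_1=0 .
\end{equation}
Its general solution gives
\begin{equation}
g=\frac{-2\,du\,dv+dx^2+dy^2+(H_1(u,x)+H_2(u,y))du^2}{\big(A(u)v-\frac12A'(u)x^2+B(u)x+\chi(u,y)\big)^2},\label{C}
\end{equation}
subject to $A\,\partial_xH_1=2(A''x-B')$, and $\xi=(B-A'x)\partial_v-A\partial_x$. After shrinking, one of two cases holds. Either $A=0$, $B$ is a nonzero constant and $H_1$ is arbitrary; or $A\neq0$ and we may take $H_1=(A''x^2-2B'x)/A$.

It remains to evaluate $\sigma$. A light ray with $\hat g$-affine tangent $\ell$ has the two constants of motion
\begin{equation}
p_\xi=\hat g(\xi,\ell),\qquad L^2=\hat g(J\ell,J\ell)\geq0 .\label{const}
\end{equation}
If $L\ne0$, then $\hat n=J\ell/L$ is a unit vector in $\Pi_1$ orthogonal to $\ell$, the sign of $L$ fixing its orientation. The member of $\mathcal F_1$ with this normal contains the ray. On it,
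\[
a=-\hat g(\hat\nabla\omega,J\ell)/L=p_\xi/L .
\]
Since $d\omega|_{\Pi_1}\neq0$, at most one member of $\mathcal F_1$ through a given point has $a=0$. This completes the proof of our main result.

\begin{theorem}
For a smooth four-dimensional spacetime the following are equivalent.
\begin{itemize}
\item[(i)] Each point of a dense set lies on four pairwise non-tangent Rindler boundaries, on each of which $\sigma$ is a nonzero constant.
\item[(ii)] On an open dense set, the metric is locally of the form (\ref{A}), (\ref{B}) or (\ref{C}), with $\xi\neq0$.
\end{itemize}
In these metrics $\xi$ is a Killing vector, and every light ray with $L\ne0$ lies on a member of $\mathcal F_1$ whose inner stress tensor is
\begin{equation}
T^{in}=-\sigma h,\qquad \sigma=\frac{p_\xi}{4\pi G_4L}=\mathrm{const}.\label{law}
\end{equation}
\end{theorem}

The DLC metric is (\ref{A}) with $q=1/t$, $w=z+t$, $F=-q^2$, $\chi=0$ and $g_2=d\Omega^2$. There $p_\xi=p_z$ and $L$ is the angular momentum, so (\ref{law}) reduces to (\ref{law0}). The choice $F=q^2f(1/q)$ gives every metric $-f\,dt^2+dr^2/f+r^2d\Omega^2$, on both sides of its horizons. The C-metric has a non-constant $\chi$, and (\ref{C}) contains the Siklos waves with a separable profile.

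The number four cannot be lowered in either theorem. Take
\begin{equation}
\hat g=-dt^2+\sum_{i=1}^3t^{2p_i}dx_i^2,\qquad \omega=1+\sum_{i=1}^3t^{p_i}e^{x_i},\qquad (p_i)=\left(-\tfrac27,\tfrac37,\tfrac67\right),
\end{equation}
and $g=\omega^{-2}\hat g$. The hypersurfaces $x_i=\mathrm{const}$ are totally geodesic for the Kasner metric $\hat g$. For $g$ they are Rindler boundaries with the nonzero constant $a=-e^{x_i}$, and three pass through every point. The Weyl eigenvalues are proportional to $p_i(1-p_i)/t^2$ and are distinct. So $g$ is of Petrov type I, whereas (\ref{prod}) and (\ref{pp}) are of type D, N or O.

This $g$ has no Killing vector at all. Such a field would preserve the principal directions of $W$, which are the coordinate directions. It would also preserve the conformally invariant metric $|W|\hat g\propto t^{-2}\hat g$. Hence it would have the form
\[
\xi=c_0t\partial_t+\sum_i\big(c_0(1-p_i)x_i+c_i\big)\partial_i ,
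\]
with $\xi(\omega)=c_0\omega$. Comparing powers of $t$ gives $c_0=c_i=0$.

We turn to the outer stress tensor. Following \cite{KP,HC}, it is defined by ${}^3G=8\pi G_3(T^{in}+T^{out})$, where ${}^3G$ is the Einstein tensor of $h$ and $G_3$ is a constant on $S$. Thus $T^{out}={}^3G/8\pi G_3+\sigma h$. For all three families, the conformal transformation law gives
\begin{equation}
{}^3G^i_j=\omega^2\,{}^3\hat G^i_j+\omega\big(\mathcal D^i\mathcal D_j\omega-\mathcal D^2\omega\,\delta^i_j\big)+|\mathcal D\omega|^2\delta^i_j ,\label{G3}
\end{equation}
where $\mathcal D$ and the contractions refer to $\hat h=\omega^2h$.

We evaluate this for (\ref{A}), whose boundaries in $\mathcal F_1$ cross along spacelike surfaces as in the DLC case. Here $\hat h=-ds^2+g_2$, with $s$ the proper time of a geodesic of $g_1$. From $|dq|^2=F$ and (\ref{hess}) we get $\dot q^2=a^2-F$ and $\ddot q=-F'/2$. The tensor ${}^3G^i_j$ splits into a time component and a transverse block,
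\begin{align}
{}^3G_\parallel&=F-a^2+|\nabla\chi|^2-\omega\Delta\chi-\omega^2\mathcal K_2,\label{Gpar}\\
{}^3G_\perp&=\big(F-a^2+|\nabla\chi|^2-\omega\Delta\chi-\tfrac12\omega F'\big)\mathrm{Id}+\omega\nabla\nabla\chi .\label{Gperp}
\end{align}
The derivatives of $\chi$ refer to $g_2$, and $\mathcal K_i$ is the Gaussian curvature of $g_i$.

Suppose that $\chi=0$ and that the boundary expands to $r=1/q\to\infty$, with $F$ of class $C^1$ up to $q=0$. Then both expressions tend to $F(0)-a^2$, so the outer source also becomes a constant tension.

For the DLC metric, with the choice $G_3=G_4/b$ of \cite{HC}, we find
\begin{equation}
8\pi G_3\,T^{out}_\parallel=\frac1{b^2}-\frac2{t^2},\qquad 8\pi G_3\,T^{out}_\perp=\frac1{b^2}\,\mathrm{Id}.\label{corr}
\end{equation}
This corrects Eqs.~(3.17) and (3.18) of \cite{HC}, which rest on an intrinsic Ricci tensor with the right trace but incorrect components. As a direct check, the induced metric is $-d\tau^2+t^2d\Omega^2$ with $t=b\sinh(\tau/b)$. Hence ${}^3G^\theta_\theta=-t^{-1}d^2t/d\tau^2=-1/b^2$, where \cite{HC} has zero.

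The transverse pressure in (\ref{corr}) is constant at all times. Let us see which metrics (\ref{A}) with $W\ne0$ share this property. For a product, $W\neq0$ means $\mathcal K_1+\mathcal K_2\neq0$, and here $\mathcal K_1=-F''/2$.

Isotropy of (\ref{Gperp}) requires $\nabla\nabla\chi=\nu g_2$, whose divergence gives $d\nu=-\mathcal K_2d\chi$. Constancy on every boundary then requires $F+|\nabla\chi|^2-\omega(\nu+F'/2)$ to be constant, because boundaries with $\dot q\ne0$ pass through each point. Differentiating in $q$, we get
\begin{equation}
2\nu=F'-(q+\chi)F'' .
\end{equation}
The differential along $\Sigma_2$ gives $d\nu=\mathcal K_1d\chi$. Hence $(\mathcal K_1+\mathcal K_2)d\chi=0$, so $\chi$ is constant and can be absorbed in $q$. What remains is $F'=qF''$, that is, $F=\lambda+\kappa q^2$ with constants $\lambda,\kappa$. Conversely, this $F$ gives ${}^3G_\perp=(\lambda-a^2)\mathrm{Id}$. Putting $r=1/q$, we arrive at the following.

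\begin{theorem}
In a metric (\ref{A}) with $W\neq0$, the transverse part of $T^{out}$ is isotropic and constant on every member of $\mathcal F_1$ if and only if, locally,
\begin{equation}
g=-(\kappa+\lambda r^2)\,dw^2-2\,dw\,dr+r^2g_2 .\label{cloud}
\end{equation}
\end{theorem}

The source of (\ref{cloud}) is a cosmological constant $\Lambda=-3\lambda$ together with a cloud of radial strings \cite{PL}, of density $\rho=(\mathcal K_2-\kappa)/8\pi G_4r^2$. There is no central mass. The DLC spacetime is the case $\lambda=0$, $\kappa=-1$, $g_2=d\Omega^2$.

\section{Conclusions}

The constant Rindler energy density found in \cite{HC} extends to three explicit families of metrics, where it is given by (\ref{law}). Conversely, four such boundaries through each point force the metric into one of these families and produce a Killing vector, whatever the bulk matter. Three do not. In this precise sense the boundary sources determine the form of the bulk geometry.

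Even when $\sigma$ varies, four boundaries through each point give the conserved quantity $L^2$ of (\ref{const}). It defines a conformal Killing tensor, which for the pp-wave is the square of a conformal Killing vector. The expectation of \cite{KIN} is therefore correct under this hypothesis.

The classification is local and four-dimensional, and it holds on an open dense set. We have not described how regions of different type can join, nor classified the spacetimes with fewer than four boundaries through each point.

\begin{thebibliography}{99}
\bibitem{BY} J. D. Brown and J. W. York, Phys. Rev. D 47 (1993) 1407.
\bibitem{KP} J. Khoury and M. Parikh, \emph{Mach's holographic principle}, hep-th/0612117.
\bibitem{HC} H. Culetu, \emph{Boundary sources in the Doran--Lobo--Crawford spacetime}, arXiv preprint (March 2007).
\bibitem{DLC} R. Doran, F. S. N. Lobo and P. Crawford, Found. Phys. 38 (2008) 160.
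\bibitem{CVE} C.-M. Claudel, K. S. Virbhadra and G. F. R. Ellis, J. Math. Phys. 42 (2001) 818, gr-qc/0005050.
\bibitem{VP} V. Perlick, \emph{On totally umbilic submanifolds of semi-Riemannian manifolds}, gr-qc/0512066.
\bibitem{CG} C. Cederbaum and G. J. Galloway, \emph{Photon surfaces with equipotential time-slices}, arXiv:1910.04220.
\bibitem{MW} M. Wolff, \emph{On effects of the null energy condition on totally umbilic hypersurfaces in a class of static spacetimes}, arXiv:2310.11229.
\bibitem{YK} Y. Koga, \emph{Photon surfaces as pure tension shells: uniqueness of thin shell wormholes}, arXiv:2003.10859.
\bibitem{GW} G. W. Gibbons and C. M. Warnick, \emph{Aspherical photon and anti-photon surfaces}, arXiv:1609.01673.
\bibitem{KIN} Y. Koga, T. Igata and K. Nakashi, \emph{Photon surfaces in less symmetric spacetimes}, arXiv:2011.10234.
\bibitem{CPV} G. Calvaruso, L. Pellegrino and J. Van der Veken, \emph{Totally geodesic and parallel hypersurfaces of Siklos spacetimes}, arXiv:2310.20538.
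\bibitem{HOW} S. Hervik, M. Ortaggio and L. Wylleman, Class. Quantum Grav. 30 (2013) 165014.
\bibitem{BM} F. Belgun and A. Moroianu, Asian J. Math. 15 (2011) 499.
\bibitem{FS1} J. J. Ferrando and J. A. S\'aez, \emph{An intrinsic characterization of 2+2 warped spacetimes}, arXiv:1005.1491.
\bibitem{CB} C. Bona, J. Math. Phys. 29 (1988) 1440.
\bibitem{FS2} J. J. Ferrando and J. A. S\'aez, \emph{Birkhoff theorem and conformal Killing--Yano tensors}, arXiv:1505.03317.
\bibitem{GH} G. S. Hall, \emph{Symmetries and Curvature Structure in General Relativity}, World Scientific (2004), Ch.~7.
\bibitem{ES} H. Stephani, D. Kramer, M. MacCallum, C. Hoenselaers and E. Herlt, \emph{Exact Solutions of Einstein's Field Equations}, 2nd ed., Cambridge University Press (2003).
\bibitem{Wu} H. Wu, Illinois J. Math. 8 (1964) 291.
\bibitem{PL} P. S. Letelier, Phys. Rev. D 20 (1979) 1294.
\end{thebibliography}

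\end{document}
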